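\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\om}{\omega}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Distributing optomechanical entanglement beyond the known thermal threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how hot two remote micro-mirrors can be if they are to be entangled by shared light. We reduce each linearized optomechanical node, with no rotating-wave or adiabatic approximation, to one noise parameter $\xi$. No light is useful if $\xi\geq1$ at either node, and the most resilient states known so far work when $\xi_1^2+\xi_2^2<1$. We prove that this boundary can be crossed at each of its points with $\xi_1,\xi_2>0$. For unequal nodes, grid states give an explicit larger region, in which the noise tolerated at the colder node vanishes only logarithmically as the hotter one approaches $\xi=1$. For identical nodes, a construction based on hyperbolic geometry shows that the threshold lies strictly above $1/\sqrt2$. The results hold for any pair of noisy phase-insensitive Gaussian channels.
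\end{abstract}

\maketitle

\section{Introduction}
A massive oscillator is always in contact with a thermal environment, and the noise that it absorbs decides whether it can take part in a quantum network. Weak entanglement can often be strengthened by local processing of many copies, whereas a separable state cannot be repaired. The temperature at which entanglement is lost altogether is therefore a basic figure of merit, and it has become a practical one since entanglement between mechanical resonators was observed~\cite{exp}.

One way to entangle distant mirrors is to feed their cavities with entangled light~\cite{Zhang}. Mazzola and Paternostro analyzed this scheme beyond the adiabatic regime, for broadband two-mode squeezed vacuum~\cite{MP}. With the parameters of Ref.~\cite{Groe}, they found that the mechanical entanglement peaks at squeezing $r\simeq1$ and is lost for $r\gtrsim1.6$ or above about $10$~mK. Later work solved the model in the rotating-wave approximation~\cite{Sete} and, for resonators sharing a cavity, optimized the squeezing bandwidth~\cite{Asjad}. In parallel, the theory of Gaussian channels revealed that non-Gaussian entanglement can outlast all Gaussian entanglement~\cite{Saba}. The best thresholds known to us are reached by a delocalized single photon. They were found by Filippov and Ziman for equal channels~\cite{FZ} and by Filippov and Termanova for unequal ones~\cite{FT}. The latter authors left open whether other states survive beyond their boundary.

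Here we let the light be arbitrary and answer this question. We first show that each node acts as a one-mode Gaussian channel, and that a single number $\xi$, nearly proportional to the temperature, characterizes it. In these terms the region of Refs.~\cite{FZ,FT} is the quarter disc $\xi_1^2+\xi_2^2<1$. Our main result is that {\it every point of the arc $\xi_1^2+\xi_2^2=1$ with $\xi_1,\xi_2>0$ has a neighborhood in which finite-energy light entangles the mirrors}. The preparation is deterministic. For unequal nodes we give the enlarged region in closed form, and the noise allowed at the colder node exceeds that of Ref.~\cite{FT} by a factor that grows without bound with the asymmetry. For identical nodes we prove a strict improvement but do not estimate its size.

Sec.~\ref{prot} sets up the model and the reduction to a channel. Sec.~\ref{nonclas} contains the main result and its proof. In Sec.~\ref{infer} we give a witness for the grid-state protocol, and Sec.~\ref{conc} discusses what remains open.

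\section{The model and protocol}
\label{prot}

We use the linearized model of Ref.~\cite{MP}: two independent cavities, each with a movable mirror and a constant classical pump. Dropping the node index, the mechanical quadratures $Q,P$ and the optical ones $x,y$ obey
\begin{equation}
\label{lang}
\begin{split}
\dot Q&=\om_mP,\qquad \dot P=-\om_mQ-\gamma P+Gx+F,\\
\dot x&=-\kappa x+\Delta y+\sqrt{2\kappa}\,x_{in},\\
\dot y&=-\kappa y-\Delta x+GQ+\sqrt{2\kappa}\,y_{in}.
\end{split}
\end{equation}
Here $\om_m$ and $\gamma$ are the mechanical frequency and damping rate, $\kappa$ is the cavity decay rate, $\Delta>0$ the effective detuning and $G$ the pump-enhanced coupling. The vacuum variance is $1/2$. The Brownian force $F$ is Gaussian and independent of the light, with symmetrized correlator $\gamma(2\bar n+1)\delta(t-t')$, where $\bar n$ is the occupation at temperature $T$. We assume that the drift matrix ${\bf K}$ of Eq.~\eqref{lang} is stable. The joint state of the two input fields is arbitrary.

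Let ${\bf A}(t)$ and ${\bf B}(t)$ be the upper-left and upper-right $2\times2$ blocks of $e^{{\bf K}t}$, and put $m(t)=A_{12}(t)$. Once transients have decayed, ${\bf R}=(Q,P)^T$ at a chosen time $t=0$ is the sum of
\begin{equation}
\begin{split}
{\bf R}_o&=\sqrt{2\kappa}\int_0^\infty\! dt\,{\bf B}(t)\,\big(x_{in}(-t),y_{in}(-t)\big)^T,\\
{\bf R}_b&=\int_0^\infty\! dt\,\big(m(t),\dot m(t)/\om_m\big)^TF(-t).
\end{split}
\end{equation}
Since $m(0)=0$, the bath term has covariance matrix $\gamma(2\bar n+1)\,{\rm diag}(\tau_Q,\tau_P)$, with
\begin{equation}
\tau_Q=\int_0^\infty\! m^2dt,\qquad \tau_P=\om_m^{-2}\int_0^\infty\!\dot m^2dt .
\end{equation}
The optical term has commutator $[Q_o,P_o]=i\eta$, with $\eta=2\kappa\int\det{\bf B}\,dt$. To evaluate it, let ${\bf J}$ be the $2\times2$ symplectic form and ${\bm\Omega}={\bf J}\oplus{\bf J}$. Then ${\bf K}{\bm\Omega}+{\bm\Omega}{\bf K}^T=-(\gamma{\bf J}\oplus2\kappa{\bf J})$, and integrating the derivative of $e^{{\bf K}t}{\bm\Omega}e^{{\bf K}^Tt}$ gives $\eta=1-\gamma\int\det{\bf A}\,dt$. Equation~\eqref{lang} implies $\det{\bf A}=(\dot m^2-m\ddot m)/\om_m^2$, whose integral is $2\tau_P$.

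Now apply the local squeezing ${\bf S}={\rm diag}(d,1/d)$, with $d=(\tau_P/\tau_Q)^{1/4}$, which does not affect entanglement. We obtain ${\bf SR}=\sqrt\eta\,{\bf R}_a+{\bf SR}_b$, where ${\bf R}_a={\bf SR}_o/\sqrt\eta$ is a canonical pair and ${\bf SR}_b$ is isotropic noise. Each node is thus a phase-insensitive Gaussian channel $\Phi$, acting on one {\it matched mode} $\hat a$ of the light, with transmissivity and added variance
\begin{equation}
\label{etaN}
\eta=1-2\gamma\tau_P,\qquad N=\gamma(2\bar n+1)\sqrt{\tau_Q\tau_P}.
\end{equation}
We assume $\eta>0$ and $N>|1-\eta|/2$, as is the case for an optically cooled thermal mirror. Matching temporal modes is a familiar idea in pulsed optomechanics~\cite{pulsed}.

The state of the mirrors depends on the light only through the state of $\hat a_1$ and $\hat a_2$. Conversely, any state of these modes can be supplied. Indeed, $\hat a$ combines the annihilation operator of one wave packet with the creation operator of another. As a canonical pair can always be completed to a symplectic basis, a Gaussian unitary on these two wave packets turns an ordinary temporal mode into $\hat a$. The protocol is therefore to prepare a two-mode state, apply this unitary in each arm, and send the light to the cavities. It delivers the entangled state at the chosen time, while upper bounds derived from Eq.~\eqref{etaN} also cover stationary driving.

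The times $\tau_{Q,P}$ are the first two diagonal entries of the solution of ${\bf KX}+{\bf XK}^T=-{\rm diag}(0,1,0,0)$, a linear system that also arises in the theory of cooling~\cite{Genes}. To leading order in $\gamma$ it gives
\begin{equation}
\label{taus}
\begin{split}
\tau_P&=\frac1{2\Gamma}+\frac1{4\kappa},\\
\tau_Q&=\frac1{2\Gamma}+\frac{(\kappa^2+\Delta^2)^2}{4\kappa\om_m[\om_m(\kappa^2+\Delta^2)-G^2\Delta]},\\
\Gamma&=\frac{2G^2\kappa\Delta\om_m}{[\kappa^2+(\Delta-\om_m)^2][\kappa^2+(\Delta+\om_m)^2]}.
\end{split}
\end{equation}
The parameters of Ref.~\cite{MP} at $\Delta=\om_m$ are $(\om_m,\kappa,G)/2\pi\simeq(947,215,364)$~kHz and $\gamma/2\pi=140$~Hz. They yield $1-\eta\simeq8\times10^{-4}$ and $N\simeq T/T_0$, with $T_0\simeq55$~mK.

This already fixes the best performance of Gaussian light. For identical nodes, the partially transposed mechanical covariance matrix is at least $N\openone$, so its smallest symplectic eigenvalue is at least $N$. Two-mode squeezed vacuum in the matched modes gives $N+\eta e^{-2r}/2$. The supremum of the logarithmic negativity over Gaussian light is therefore $\max[0,-\ln2N]$, and it is approached monotonically in $r$. The loss of entanglement at large $r$ found in Ref.~\cite{MP} is thus removed by mode matching, and the Gaussian threshold $N=1/2$~\cite{Saba} corresponds to about $28$~mK. At higher temperatures non-Gaussian light is needed.

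\section{Non-Gaussian correlations}
\label{nonclas}

We proceed in three steps. We first eliminate $\eta$ from the problem, then treat unequal nodes, and finally identical ones. Entanglement is always certified by a non-positive partial transpose (NPT). Nothing below is specific to mirrors, and $\eta\geq1$ is allowed.

\subsection{One parameter per node}

For unnormalized coherent states $|\alpha)=e^{\alpha\hat a^\dagger}|0\rangle$, and with $g=N+(1+\eta)/2$, the channel satisfies
\begin{equation}
(\beta|\,\Phi\big[|\alpha)(\alpha|\big]\,|\beta)=g^{-1}e^{|\alpha|^2+|\beta|^2-|\beta-\sqrt\eta\alpha|^2/g}.
\end{equation}
This function generates all matrix elements of $\Phi$ in the Fock basis. Rescale $\alpha\to\alpha/c$ and $\beta\to cg\beta/\sqrt\eta$, where $c^2=1-\eta/g$. Apart from the factor $g^{-1}$, the function becomes
\begin{equation}
\label{kernel}
\exp\big(|\alpha|^2+\alpha\bar\beta+\bar\alpha\beta+\xi^2|\beta|^2\big),
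\end{equation}
where
\begin{equation}
\label{xi}
\xi^2=\frac{N^2-(1-\eta)^2/4}{\eta}.
\end{equation}
For $\eta=1$, $\xi$ is just the added variance, and for the mirrors above $\xi\simeq T/T_0$. This use of local rescalings parallels the treatment of qubit channels in Ref.~\cite{FFK}, and the combination $\xi^{-2}$ also appears in recent capacity bounds~\cite{Pir}.

Let $W^u$ be the quasi-probability distribution in which a coherent state is a Gaussian of mean square radius $u$, so that $W^{1/2}$ is the Wigner function. Expression~\eqref{kernel} is the integral of $|e^{\bar\beta\alpha'}|^2$ against the distribution $W^u(\alpha')$ of $|\alpha)(\alpha|$, with $u=\xi^2$. Hence the $(j,k)$ Fock element of the rescaled output is the moment $\alpha^j\bar\alpha^k/\sqrt{j!k!}$ of the input distribution $W^u$. Partial transposition exchanges $\alpha_2$ and $\bar\alpha_2$. For a two-mode input $\psi$, the expectation of the partially transposed rescaled output in a finite Fock superposition is therefore
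\begin{equation}
\label{Q}
\cQ=\int d^2\alpha_1d^2\alpha_2\;W_\psi^{u_1,u_2}(\alpha_1,\alpha_2)\,|f(\alpha_1,\bar\alpha_2)|^2,
\end{equation}
where $u_i=\xi_i^2$ and $f$ ranges over all polynomials (compare the moment criterion of Ref.~\cite{SV}).

If some input gives an NPT output, then by linearity a pure one does. By continuity, both this input and the vector that reveals the negativity can be taken as finite Fock superpositions. The rescalings act on such vectors as invertible local operators, real and diagonal in the Fock basis. We conclude that {\it an NPT output is possible if and only if $\cQ<0$ for some finite Fock superposition $\psi$ and some polynomial $f$}. In that case a finite-energy input suffices.

This condition involves only $(\xi_1,\xi_2)$, and we call $\cR$ the set of positive pairs that satisfy it. The set $\cR$ is open, because $\cQ$ is a polynomial in $u_1,u_2$. It is also stable under lowering either $\xi_i$, since for $\eta=1$ the missing noise can be added to the input.

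The earlier results now take a simple form. A channel is entanglement breaking if and only if $N\geq(1+\eta)/2$~\cite{Holevo}, that is, $\xi\geq1$. No light can then entangle the mirrors. The sufficient condition of Ref.~\cite{FT}, $4(\eta_1N_2^2+\eta_2N_1^2)<(\eta_1+\eta_2)(1+\eta_1\eta_2)$, reads
\begin{equation}
\label{disc}
\xi_1^2+\xi_2^2<1.
\end{equation}
For equal channels it reduces to the bound $N<\frac12\sqrt{1+\eta^2}$ of Ref.~\cite{FZ}, which is about $39$~mK here. We now show that the arc bounding this region belongs to $\cR$. Since $\cR$ is open, this proves our main result.

\subsection{Unequal nodes}
\label{grid}

We may set $\eta=1$, so that each channel applies a random phase-space displacement ${\bf v}$. By squeezing before the channel and undoing it afterwards, we can give ${\bf v}$ the density $\mu({\bf v})\propto e^{-{\bf v}^T{\bf Mv}/2\xi}$, for any ${\bf M}>0$ with $\det{\bf M}=1$. We encode a qubit in each mode using the grid states of Gottesman, Kitaev and Preskill~\cite{GKP}, and we test the output on a narrow window of syndromes, as is done in postselected error correction~\cite{Fukui}.

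To work with normalizable states we use the Zak transform~\cite{Zak}. For ${\bf s}=(s_1,s_2)$ and $j=0,1$, set
\begin{equation}
\Psi_j({\bf s})=\pi^{-1/4}\!\!\sum_{n\equiv j\ ({\rm mod}\ 2)}\!\! e^{-i\sqrt\pi ns_2}\,\psi(s_1+\sqrt\pi n).
\end{equation}
This identifies the mode unitarily with $\mathbb C^2\otimes L^2(C)$, where $C$ is the centered square of side $\sqrt\pi$. Up to a phase independent of $j$, a displacement by ${\bf v}$ replaces $\Psi({\bf s})$ by $\Psi({\bf s}-{\bf v})$. Again up to a phase, $\Psi({\bf s}+\sqrt\pi{\bf n})=\sigma_{\bf n}\Psi({\bf s})$ for ${\bf n}\in\mathbb Z^2$. Here $\sigma_{\bf n}=\openone,\sigma_x,\sigma_z,\sigma_y$ for ${\bf n}\equiv(0,0),(1,0),(0,1),(1,1)$ modulo $2$.

Prepare the syndrome ${\bf s}$ with uniform amplitude on a centered square $C_\delta$ of side $\delta$. After the channel, project onto ${\bf s}\in C_\delta$ and trace out ${\bf s}$. The phases cancel, and the qubit undergoes $\varrho\to\sum_{\bf n}p_{\bf n}\sigma_{\bf n}\varrho\sigma_{\bf n}$, with
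\begin{equation}
p_{\bf n}=\delta^{-2}\int_{C_\delta}\!d^2s\int_{C_\delta}\!d^2s'\,\mu({\bf s}-{\bf s}'-\sqrt\pi{\bf n}).
\end{equation}
As $\delta\to0$, the normalized map tends to the Pauli channel with weights proportional to $e^{-\pi{\bf n}^T{\bf Mn}/2\xi}$. This channel multiplies $\sigma_{\bf k}$ by the weighted mean of $(-1)^{n_1k_2-n_2k_1}$. By Poisson summation and ${\bf M}^{-1}={\bf J}^T{\bf MJ}$, that mean is
\begin{equation}
\label{lam}
\lambda_{\bf k}(\xi)=\frac{\sum_{{\bf n}\equiv{\bf k}}e^{-\pi\xi\,{\bf n}^T{\bf Mn}/2}}{\sum_{{\bf n}\equiv{\bf 0}}e^{-\pi\xi\,{\bf n}^T{\bf Mn}/2}}.
\end{equation}
Note that the four Pauli errors have probabilities proportional to $\lambda_{\bf k}(1/\xi)$.

Now encode a singlet in the two modes. The filtered two-qubit state has singlet fidelity $[1+\sum_{{\bf k}\neq{\bf 0}}\lambda_{\bf k}(\xi_1)\lambda_{\bf k}(\xi_2)]/4$ in the limit $\delta\to0$, and it is NPT when this exceeds $1/2$ (see Ref.~\cite{FRZ} for general unital qubit channels). Local filtering cannot create a non-positive partial transpose, so the unfiltered state is then NPT as well, for small $\delta>0$. Thus
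\begin{equation}
\label{crit}
\sum_{{\bf k}\neq{\bf 0}}\lambda_{\bf k}(\xi_1)\lambda_{\bf k}(\xi_2)>1\quad\Longrightarrow\quad(\xi_1,\xi_2)\in\cR .
\end{equation}

To compare this with Eq.~\eqref{disc}, take the square lattice ${\bf M}=\openone$. The three eigenvalues are $\lambda,\lambda,\lambda^2$, where $\lambda(\xi)=\vartheta_2(q)/\vartheta_3(q)$ is a ratio of Jacobi theta constants at $q=e^{-2\pi\xi}$. The criterion becomes
\begin{equation}
\label{square}
\lambda(\xi_1)\lambda(\xi_2)>\sqrt2-1 .
\end{equation}
We need two identities:
\begin{equation}
\lambda(\xi)=\frac{1-\lambda(1/\xi)}{1+\lambda(1/\xi)},\qquad
\lambda(\xi)^2=\frac{2\lambda(2\xi)}{1+\lambda(2\xi)^2}.
\end{equation}
The first expresses the eigenvalue through the error probabilities, and the second is Landen's transformation~\cite{WW}. The first gives $\lambda(0^+)=1$ and $\lambda(1)=\sqrt2-1$. At $\xi=1/\sqrt2$, where $2\xi=1/\xi$, the two combine into $\lambda^2=(1-\lambda^2)/(1+\lambda^2)$, so that $\lambda^2=\sqrt2-1$. Parametrize half of the arc by $\xi_1=\sqrt u$ and $\xi_2=\sqrt{1-u}$, and put $H(u)=\ln[\lambda(\xi_1)\lambda(\xi_2)]$. We have found
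\begin{equation}
\label{ends}
H(0^+)=H(1/2)=\ln(\sqrt2-1).
\end{equation}

We claim that $H$ first increases and then decreases on $(0,1/2)$. The standard formulas $q\,\partial_q\ln(\vartheta_2/\vartheta_3)=\vartheta_4^4/4$ and $\vartheta_4=\prod_{n\geq1}(1-q^n)/(1+q^n)$ give $H'=\frac\pi4[D(\xi_2)-D(\xi_1)]$, where
\begin{equation}
D(\xi)=\frac{\vartheta_4^4}{\xi}=\frac1\xi\prod_{n\geq1}\tanh^4(\pi n\xi).
\end{equation}
The logarithmic slope
\begin{equation}
\nu(\xi)=\frac{d\ln D}{d\ln\xi}=-1+4\sum_{n\geq1}\frac{2\pi n\xi}{\sinh2\pi n\xi}
\end{equation}
is strictly decreasing and exceeds $-1$. In particular $D$ has a single maximum. We distinguish two ranges.

(i) Let $0.45\leq\xi_1<1/\sqrt2$. From $\vartheta_4>1-2q$ we have $D(0.45)>1.34$, whereas $D(1/\sqrt2)<\sqrt2\tanh^4(\pi/\sqrt2)<1.29$. The maximum of $D$ thus lies below $1/\sqrt2$, and $D(\xi_1)\geq D(1/\sqrt2)>D(\xi_2)$. Hence $H'<0$.

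(ii) Let $\xi_1\leq0.45$. The $n=1$ term alone gives $\nu(\xi_1)>0.34$, while $\xi_1^2/\xi_2^2<0.26$. Therefore
\begin{equation}
\frac{d}{d\ln\xi_1}\ln\frac{D(\xi_1)}{D(\xi_2)}=\nu(\xi_1)+\frac{\xi_1^2}{\xi_2^2}\,\nu(\xi_2)>0 .
\end{equation}
The ratio $D(\xi_1)/D(\xi_2)$ increases from $0$ to a value above $1$, so $H'$ changes sign exactly once, from positive to negative.

This proves the claim. By Eq.~\eqref{ends}, condition~\eqref{square} holds at every point of the arc with $0<\xi_1<\xi_2$, and by symmetry also when $0<\xi_2<\xi_1$.

At strong asymmetry the hexagonal lattice, ${\bf n}^T{\bf Mn}=2(n_1^2+n_1n_2+n_2^2)/\sqrt3$, does better. Its threefold symmetry makes the three eigenvalues equal to
\begin{equation}
\Lambda(\xi)=\frac{2X+2X^3+4X^7+\dots}{1+6X^4+6X^{12}+\dots},\qquad X=e^{-\pi\xi/\sqrt3},
\end{equation}
and the mirrors can be entangled whenever
\begin{equation}
\label{hex}
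\Lambda(\xi_1)\Lambda(\xi_2)>1/3 .
\end{equation}
The error probabilities now give $\Lambda(\xi)=[1-\Lambda(1/\xi)]/[1+3\Lambda(1/\xi)]$. It follows that $\Lambda(1)=1/3$ and that $1-\Lambda(\xi)\sim8e^{-\pi/(\sqrt3\xi)}$ as $\xi\to0$. Since $\Lambda'(1)/\Lambda(1)\simeq-1.88$, the noise tolerated at the colder node as $\xi_2\to1$ is
\begin{equation}
\label{log}
\xi_1\simeq\frac{\pi}{\sqrt3\,\ln[4.3/(1-\xi_2)]}.
\end{equation}
Equation~\eqref{disc} allows only $\xi_1\simeq\sqrt{2(1-\xi_2)}$, so the ratio of the two diverges. Table~\ref{tab} lists some values. For the devices of Sec.~\ref{prot} with $\xi_2=0.99$, the admissible temperature of the colder mirror rises from about $8$~mK to above $16$~mK.

\begin{table}
\caption{Noise $\xi_1$ tolerated at the colder node. The Gaussian column is the exact limit $\xi_1+\xi_2<1$ for $\eta=1$~\cite{FZ}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
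$\xi_2$ & Gaussian light & Ref.~\cite{FT} & Eq.~\eqref{hex}\\
\hline
0.9 & 0.1 & 0.436 & 0.489\\
0.99 & 0.01 & 0.141 & 0.299\\
0.999 & 0.001 & 0.045 & 0.216
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Identical nodes}
\label{sym}

At the remaining point $\xi_1=\xi_2=1/\sqrt2$, Eq.~\eqref{square} only matches the single-photon threshold, and a different construction is needed. Here Eq.~\eqref{Q} contains the Wigner function, so $\cQ$ is the expectation value of $|f|^2$ in symmetric (Weyl) ordering. We show that it can be negative.

Define $z=\alpha_1+\bar\alpha_2$ and $p=(\alpha_1-\bar\alpha_2)/2$. Among the corresponding operators and their adjoints, the only nonzero commutators are $[\hat p,\hat z^\dagger]=1$ and its adjoint. We can thus represent two-mode states by wave functions $\psi(z)$ on the complex plane, with $\hat p=\bar\partial$ and $\hat p^\dagger=-\partial$, where $\partial=\partial/\partial z$. Take
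\begin{equation}
f=h(z)\,p^2+k(z).
\end{equation}
Weyl ordering acts separately on the mutually commuting pairs $(z,\bar p)$ and $(\bar z,p)$, and it turns $h\bar p^2$ into $L_h=h\partial^2+h'\partial+h''/4$. For real, smooth and compactly supported $\psi$ we get
\begin{equation}
\label{Q1}
\cQ=\int d^2z\,\Big\{|L_h\psi|^2+2\,\re(\bar h\psi L_k\psi)+|k|^2\psi^2\Big\}.
\end{equation}

It is enough to make this integral negative with {\it entire} functions $h$ and $k$. Their Taylor polynomials converge, with all derivatives, on the support of $\psi$, so some polynomial $f$ then gives $\cQ<0$. For this $f$, the Weyl-ordered operator is a polynomial in the ladder operators. Since $\psi$ is a Schwartz function, its Fock coefficients decay faster than any power, and a finite truncation of $\psi$ still gives $\cQ<0$.

Write $k=h\rho$ and $\psi=\phi/|h|$, with $\phi$ supported away from the zeros of $h$. For any local branch of the square root, direct differentiation gives
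\begin{equation}
\begin{split}
h^{-1/2}L_h\,h^{-1/2}&=\partial^2-\tfrac14(\ln h)''\equiv\ell,\\
h^{-1/2}L_k\,h^{-1/2}&=\rho\,\ell+\rho'\partial+\tfrac14\rho'' .
\end{split}
\end{equation}
Functions of $\bar z$ commute with these operators, and $\int\rho'\phi\,\partial\phi=-\frac12\int\rho''\phi^2$. Equation~\eqref{Q1} becomes
\begin{equation}
\label{Q2}
\cQ=\int d^2z\,\Big\{|\ell\phi+\bar\rho\,\phi|^2-\tfrac12\phi^2\,\re\rho''\Big\}.
\end{equation}
If $\ell\phi=0$, the positive term is of second order in $\rho$, while the other is of first order. We therefore look for a periodic zero mode of $\ell$ for which the first-order term does not vanish, and cut it off at the end.

{\it The zero mode.} Let $\mathbb L=\mathbb Z+e^{i\pi/3}\mathbb Z$, with Weierstrass functions $\sigma$, $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$~\cite{WW}. Let $\cT$ be the triangle with vertices $0,1,e^{i\pi/3}$, and let $b=e^{i\pi/6}/\sqrt3$ be its center. For $\epsilon>0$ choose
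\begin{equation}
\label{choice}
h=\sigma(z)\sigma(z-b),\qquad\rho=-i\epsilon\,[\zeta(z)-\zeta(z-b)].
\end{equation}
The zeros of $h$ form the honeycomb $Z=\mathbb L\cup(b+\mathbb L)$. The function $\rho$ is $\mathbb L$-periodic with simple poles on $Z$, so $k=h\rho$ is entire. Moreover $\ell=\partial^2+[\wp(z)+\wp(z-b)]/4$.

We use the uniformization theorem in the following form~\cite{FK}. The domain $\mathbb C\setminus Z$ carries a unique complete conformal metric $|dz|/\varphi$ of curvature $-1$. The function $\varphi$ is smooth and positive, and
\begin{equation}
\label{liou}
\nabla^2\ln\varphi=-\varphi^{-2}.
\end{equation}
Near each point of $Z$ there is a holomorphic coordinate $w(z)$, vanishing at that point, such that
\begin{equation}
\label{cusp}
\varphi=|w/w'|\,\ln(1/|w|).
\end{equation}
By uniqueness, $\varphi$ is invariant under every Euclidean isometry that preserves $Z$. These include the translations by $\mathbb L$, the maps $z\to b-z$ and $z\to-\bar z$, and the rotations $z\to e^{2\pi i/3}z+j$ with $j=0,1,-1$, whose centers are $0,b,-b$.

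We claim that $\ell\varphi=0$, which is an instance of the classical link between hyperbolic metrics and Fuchsian equations. Equation~\eqref{liou} reads $\varphi\,\partial\bar\partial\varphi-|\partial\varphi|^2=-1/4$. Applying $\partial$ shows that $U=-\partial^2\varphi/\varphi$ is holomorphic off $Z$. By Eq.~\eqref{cusp}, $U$ has a double pole with coefficient $1/4$ at each point of $Z$. Under a rotation by $2\pi/3$ about $0$ or $b$, $U$ is multiplied by $e^{-4\pi i/3}$, so its residues vanish. Hence $U-[\wp(z)+\wp(z-b)]/4$ is entire and doubly periodic, and is thus a constant. It obeys the same rotation rule, so it is zero, which proves the claim.

{\it The first-order term.} We have $\rho''=i\epsilon[\wp'(z)-\wp'(z-b)]$. By Eq.~\eqref{cusp}, $\varphi^2\rho''$ and $\varphi^2|\rho|^2$ are absolutely integrable over a unit cell. The symmetry $z\to b-z$ makes the two terms of $\rho''$ contribute equally. Take $\cT\cup(-\cT)$ as the cell and recall that $\wp'$ is odd. For $\phi=\varphi$, one cell then contributes to Eq.~\eqref{Q2} the amount
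\begin{equation}
\label{cell}
\epsilon^2I_2-\epsilon I_1,
\end{equation}
where $I_2=\int_{\rm cell}|\zeta(z)-\zeta(z-b)|^2\varphi^2d^2z$ is finite and
\begin{equation}
I_1=\int_{\cT}d^2z\;\im\wp'(z)\,\big[\varphi(-z)^2-\varphi(z)^2\big].
\end{equation}
Both factors of this integrand have a definite sign.

First, $\wp'$ is real on the real axis and is invariant under the rotation about $b$, which permutes the sides of $\cT$. The harmonic function $\im\wp'$ therefore vanishes on the three sides. Near the vertex $0$ it equals $2|z|^{-3}\sin(3\arg z)+o(1)$, with $0<\arg z<\pi/3$. Its lower limit at each vertex is thus non-negative, and the minimum principle gives $\im\wp'>0$ inside $\cT$.

Second, consider $V=\ln[\varphi(z)/\varphi(-z)]$ on $\cT$. It vanishes on the real side by the symmetry $z\to-\bar z$, and on the other two sides by rotation. By Eq.~\eqref{cusp} it tends to $0$ at the vertices and to $-\infty$ at $b$, and it is smooth elsewhere in $\cT$. If $V$ were positive somewhere, it would have a positive interior maximum. There Eq.~\eqref{liou} would give $\nabla^2V=\varphi(-z)^{-2}-\varphi(z)^{-2}>0$, which is impossible. So $\varphi(z)\leq\varphi(-z)$ in $\cT$, with strict inequality near $b$.

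It follows that $I_1>0$. We fix $\epsilon=I_1/2I_2$, which makes expression~\eqref{cell} negative.

{\it The cutoffs.} Let $\chi$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Near each point of $Z$, taken as the origin, replace $\varphi$ by $\chi(t/t_0)\varphi$, where $t=\ln(1/|z|)$ and $t_0$ is large. Since $\ell\varphi=0$,
\begin{equation}
\ell(\chi\varphi)=\frac{\varphi}{z^2}\left[\frac{\chi''}{4t_0^2}+\frac{\chi'}{2t_0}\Big(1-\frac{2z\,\partial\varphi}{\varphi}\Big)\right].
\end{equation}
Equation~\eqref{cusp} gives $\varphi=O(|z|t)$ and $1-2z\,\partial\varphi/\varphi=O(1/t)$. The bracket is supported on $t_0\leq t\leq2t_0$, where it is $O(t_0^{-2})$. Hence
\begin{equation}
\int|\ell(\chi\varphi)|^2d^2z=O\Big(t_0^{-4}\int_{t_0}^{2t_0}t^2dt\Big)=O(1/t_0).
\end{equation}
The integrals of $|\rho|^2\chi^2\varphi^2$ and $\rho''\chi^2\varphi^2$ converge by dominated convergence. The contribution of a cell thus tends to expression~\eqref{cell}, and we fix $t_0$ so that it is negative.

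Finally, multiply this periodic function by a smooth radial step that falls from $1$ to $0$ between $|z|=R$ and $|z|=R+1$, with a profile independent of $R$. By periodicity, the integrand of Eq.~\eqref{Q2} is bounded uniformly in $R$. The interior cells give a negative contribution of order $R^2$, and the rim gives $O(R)$. For large $R$ we obtain a smooth $\phi$, compactly supported away from $Z$, with $\cQ<0$.

Thus $(1/\sqrt2,1/\sqrt2)\in\cR$, which completes the proof for the whole arc. In particular, {\it there is a universal constant $\xi_*$, with $1/\sqrt2<\xi_*\leq1$, such that two identical nodes can be driven to an NPT state if and only if}
\begin{equation}
\label{final}
N<\tfrac12\sqrt{(1-\eta)^2+4\eta\,\xi_*^2}.
\end{equation}
The right-hand side exceeds the value $\frac12\sqrt{1+\eta^2}$ of Ref.~\cite{FZ} for every $\eta>0$.

\section{Entanglement inference}
\label{infer}

The grid-state protocol comes with a simple witness. A quantum-limited amplifier of gain $1/\eta$, applied to each input mode, turns the node into an additive-noise channel of variance $\xi'=N+(1-\eta)/2$. By Eq.~\eqref{xi}, $\xi'$ exceeds $\xi$ by at most $1-\eta$, which is below $10^{-3}$ for the mirrors considered here. The states of Sec.~\ref{grid} can then be used without any rescaling. Let $\Pi$ project a mirror onto the syndrome window $C_\delta$, and define
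\begin{equation}
\mathcal W=(\Pi\otimes\Pi)\Big(\openone+\sum_{j=x,y,z}\sigma_j\otimes\sigma_j\Big).
\end{equation}
The second factor is twice the swap of the encoded qubits, so $\langle\mathcal W\rangle\geq0$ on all separable states. For the distributed state, $\langle\mathcal W\rangle/\langle\Pi\otimes\Pi\rangle$ tends to $1-\sum_{{\bf k}\neq{\bf 0}}\lambda_{\bf k}(\xi'_1)\lambda_{\bf k}(\xi'_2)$ as $\delta\to0$, and this is negative under condition~\eqref{crit}. The witness is bounded and needs three local measurement settings. Data are discarded only in this test, not in the preparation. The accepted fraction scales as $\delta^4$, and any Gaussian readout noise must be added to $\xi'$.

\section{Conclusions}
\label{conc}

We have shown that one parameter per node decides whether shared light can drive two remote mirrors to an NPT state, and that the best known noise boundary, Eq.~\eqref{disc}, is optimal at none of its points with $\xi_1,\xi_2>0$. This answers the question left open in Ref.~\cite{FT}, for attenuators and amplifiers alike. For unequal nodes the gain is explicit and is given by Eqs.~\eqref{square}, \eqref{hex} and \eqref{log}.

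These results concern the existence of entanglement in the linearized model. The entanglement that we certify near the threshold is weak, and the required states are much harder to prepare than squeezed light. For identical nodes our proof gives no useful estimate of $\xi_*-1/\sqrt2$, and the margin provided by this particular construction may be very small. The value of $\xi_*$ remains open, and we do not know whether it is smaller than $1$.

\end{document}
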